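\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=16.5cm,textheight=23cm]{geometry}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\g}{\mathfrak g}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathscr K}
\renewcommand{\L}{\mathscr L}
\newcommand{\M}{\mathscr M}
\newcommand{\sg}{\operatorname{sg}}

\begin{document}

\title{The multicomponent 2D Toda hierarchy:\\
a short derivation of the dispersive Whitham flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ma\~nas and Mart\'{\i}nez Alonso that a row of the
dressing operators of the multi-component 2D Toda hierarchy satisfies scalar linear systems, the
dispersive Whitham hierarchies. All these systems are obtained from one computation with an
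arbitrary charge preserving shift, combined with a formal Liouville principle. Matrix Lax
operators, Orlov--Schulman operators and tau functions are not needed.
\end{abstract}

\section{Introduction}

In \cite{mm} Ma\~nas and Mart\'{\i}nez Alonso approached the dispersionless limit of the
multi-component Toda hierarchy \cite{ut} through the factorization problem
\begin{equation}\label{fac}
  W\cdot g=\bar W .
\end{equation}
Their analysis rests on \cite[Theorem 1]{mm}, according to which a single row of $W$ and $\bar W$
evolves under \emph{scalar} difference operators in the charges. Under a quasi-classical ansatz
these evolutions become the Hamilton--Jacobi equations of the genus zero Whitham hierarchy
\cite{k94}. Our aim is to prove that theorem in a few lines. The passage to the limit is not
revisited.

Scalar linear systems of this kind were obtained for the multi-component KP hierarchy by Takasaki
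and Takebe \cite[\S 6]{tt} from the differential Fay identities of the tau function; see also
\cite{sb}. For three components they have been derived from the bilinear identity by means of
adjoint wave operators and series in two shifts \cite{cwcc}. In the Toda setting, the closest
precursor of \cite{mm} is the congruence method of \cite[Appendix A]{mma}, which produces scalar
operators for the shifts that involve the index of the row. The proof in \cite{mm} compares the
scalar theory with the matrix one. It first matches the actions of scalar and matrix Lax and
Orlov--Schulman operators (Propositions 3 and 5). It then matches their projections
(Proposition 6), using a uniqueness statement (Proposition 2) and a lemma that lists ten pairs of
congruences (Appendix B). Finally it invokes the matrix linear systems of \cite{mma}.

Our argument makes no such comparison. We take an arbitrary shift, subtract from the time
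derivative only the \emph{strictly positive} part of a power of the scalar Lax operator, and
observe that no pole is left in any component of the wave function. The remainder is therefore a
multiple of the wave function, and the factor can be read off from one component. In this way the
two families of operators in \cite{mm} become a single family, and their various splittings come
out as the values of one constant term. The principle of cancelling poles and appealing to
uniqueness is not new: it is Krichever's argument for Baker--Akhiezer functions \cite{k77}, and
Proposition~\ref{liouville} below is a variant of \cite[Proposition 2]{mm}, which we prove on the
spot. Our contribution is the direct and uniform way of applying it.

The text is arranged as follows. In \S 1.1 we fix the setting, and in \S 1.2 we prove the
Liouville principle. The scalar Lax operators are defined in \S 2 and the theorem is proved in
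\S 2.1. The rest is supplementary: \S 2.2 shows that the same computation gives the comparison
with the matrix theory, and Appendix A shows that an invertibility condition implicit in
\cite{mm} always holds.

\subsection{Reminder}

We work in the formal setting of \cite{mm}. The letter $k$ runs over $\{1,\dots,N\}$, and $a,b,c$
run over $\mathcal S:=\{1,\dots,N,\bar 1,\dots,\bar N\}$. The variables are a site
$n\in\mathbb Z$, integer charges $\bs=(s_a)$ with $\sum_a s_a=0$, and times
$\bt=(t_{ja})_{j\geq1}$. We write $\partial_{ja}:=\partial/\partial t_{ja}$ and, for $a\neq b$, we
denote by $T_{(a,b)}$ the shift $s_a\to s_a+1$, $s_b\to s_b-1$.

Let $\Lambda$ be the shift $n\to n+1$. The series $\sum_iX_i\Lambda^i$ with $N\times N$ matrix
coefficients form an algebra $\g_-$ if only powers $i<0$ are allowed, and an algebra $\g_+$ if
only powers $i\geq0$ are allowed. With $E_{kl}$ the matrix units, put
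\[
  e_a(z):=z^{s_a}\exp\Big(\sum_{j\geq1}t_{ja}z^j\Big),\qquad
  W_0:=\sum_kE_{kk}\,e_k(\Lambda),\qquad
  \bar W_0:=\sum_kE_{kk}\,e_{\bar k}(\Lambda^{-1}).
\]
We are given an invertible $g$, independent of $\bs$ and $\bt$, and a solution $W=SW_0$,
$\bar W=\bar S\bar W_0$ of \eqref{fac}, where\footnote{The constant factors
$\mathrm e^{t_{0k}}$ allowed in $W_0$ in \cite{mm} are absorbed into $g$. Statement numbers refer
to the arXiv version of \cite{mm}, in which we read the stray indices $l$ and $a'$ as $1$ and
$a_0$.}
\[
  S=\I_N+\varphi_1\Lambda^{-1}+\varphi_2\Lambda^{-2}+\cdots,\qquad
  \bar S=\bar\varphi_0+\bar\varphi_1\Lambda+\cdots,\qquad
  S^{-1}\in\I_N+\g_-,\quad \bar S^{-1}\in\g_+ .
\]

By a \emph{scalar operator} $D$ we mean a finite linear combination of the $\partial_{ja}$ and of
integer powers of the $T_{(a,b)}$, whose coefficients are arbitrary scalar functions of
$(n,\bs,\bt)$. It acts on a series in $\Lambda$ coefficient by coefficient. The rules
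\begin{equation}\label{rules}
  T_{(a,b)}(e_c)=z^{\delta_{ac}-\delta_{bc}}e_c,\qquad
  \partial_{ja}(e_c)=\delta_{ac}\,z^je_c
\end{equation}
show that $D(W)=YW_0$ and $D(\bar W)=\bar Y\bar W_0$, where $Y$ has finitely many positive and
$\bar Y$ finitely many negative powers of $\Lambda$. Since $g$ does not depend on $\bs$ and $\bt$,
\eqref{fac} gives $D(\bar W)=D(W)g$. Hence $D(W)W^{-1}=D(\bar W)\bar W^{-1}$, that is,
\begin{equation}\label{key}
  Y\,S^{-1}=\bar Y\,\bar S^{-1}.
\end{equation}
This is our only use of \eqref{fac}. Each coefficient on either side of \eqref{key} is a finite
sum, so no question of convergence arises from here on.

\subsection{Wave functions}

As in \cite{mm} we treat the first row; the others follow by relabelling. Define
$\Psi_c:=u_c\,e_c$, where
\[
  u_c=\sum_{i\geq0}u_{c,i}\,z^{-i}:=
  \begin{cases}
    1+\varphi_{1,11}z^{-1}+\varphi_{2,11}z^{-2}+\cdots, & c=1,\\
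    \varphi_{1,1k}+\varphi_{2,1k}z^{-1}+\cdots, & c=k\neq1,\\
    \bar\varphi_{0,1k}+\bar\varphi_{1,1k}z^{-1}+\cdots, & c=\bar k .
  \end{cases}
\]
These are the first rows of $W$ and $\bar W$ in another notation. Indeed, with all powers of
$\Lambda$ written to the right of the coefficients,
\begin{equation}\label{rows}
  W_{11}=\Psi_1(\Lambda),\qquad
  W_{1k}=\Psi_k(\Lambda)\Lambda^{-1}\quad(k\neq1),\qquad
  \bar W_{1k}=\Psi_{\bar k}(\Lambda^{-1}).
\end{equation}
The same formulae relate the first rows of $D(W)$ and $D(\bar W)$ to the $D(\Psi_c)$. We call a
Laurent series $v$ in $z^{-1}$ \emph{regular} if it contains no positive power of $z$, and then
$v(\infty)$ denotes its constant term.

\begin{pro}[Liouville principle]\label{liouville}
Let $D$ be a scalar operator and write $D(\Psi_c)=v_c\,e_c$. If all the $v_c$ are regular, then
$D(\Psi_c)=v_1(\infty)\Psi_c$ for every $c\in\mathcal S$.
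\end{pro}

\begin{proof}
Replacing $D$ by $D-v_1(\infty)$, we may assume that $v_1(\infty)=0$. By \eqref{rows}, the first
rows of $Y$ and $\bar Y$ are
\[
  \big(v_1(\Lambda),\,v_2(\Lambda)\Lambda^{-1},\dots,v_N(\Lambda)\Lambda^{-1}\big),\qquad
  \big(v_{\bar1}(\Lambda^{-1}),\dots,v_{\bar N}(\Lambda^{-1})\big),
\]
so that $E_{11}Y\in\g_-$ and $E_{11}\bar Y\in\g_+$. By \eqref{key},
$E_{11}YS^{-1}=E_{11}\bar Y\bar S^{-1}$ lies in $\g_-\cap\g_+=\{0\}$. Hence
$E_{11}Y=E_{11}\bar Y=0$, and all the $v_c$ vanish.
\end{proof}

\section{The dispersive Whitham hierarchies}

Fix any two indices $a\neq b$ and let $T:=T_{(a,b)}$. The series $P=\sum_{i\leq m}p_iT^i$ with
scalar coefficients form an algebra. Since $T(e_a)=ze_a$, this algebra acts on the products
$ve_a$, with $v$ a Laurent series in $z^{-1}$, by $P(ve_a)=\sum_ip_iz^iT^i(v)\,e_a$. The scalar
dressing and Lax operators are
\[
  \K:=\sum_{i\geq0}u_{a,i}T^{-i},\qquad \L:=\K\,T\,\K^{-1}.
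\]
Here, as in \cite{mm}, the leading coefficient $u_{a,0}$ must not vanish; this is automatic
(Appendix A). From $\Psi_a=\K(e_a)$ we get
\begin{equation}\label{eigen}
  \L(\Psi_a)=\K(ze_a)=z\,\Psi_a .
\end{equation}
The projection of $P=\sum_{i\leq m}p_iT^i$ is
\begin{equation}\label{proj}
  P_+:=\sum_{i>0}p_iT^i+\gamma(P),\qquad
  \gamma(P):=
  \begin{cases}
    p_0, & a=1,\\
    0, & b=1,\\
    -\sum_{i>0}p_i, & a,b\neq1 .
  \end{cases}
\end{equation}

The operators of \cite{mm} are particular cases. There $\L_a$ is $\L$ with $b=1$ if $a\neq1$, and
$\bar\L_a$ is $\L$ with $b=\bar1$ if $a\neq\bar1$. For $\L_1$ and $\bar\L_{\bar1}$ the index $b$ is
a freely chosen $a_0$. The three lines of \eqref{proj} give $\sum_{i\geq0}p_iT^i$,
$\sum_{i>0}p_iT^i$ and $\sum_{i>0}p_i(T^i-1)$, which are the projections assigned to these pairs
$(a,b)$ in \cite[\S 2.1]{mm}.

\subsection{Auxiliary linear systems}

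The following statement thus contains \cite[Theorem 1]{mm}, for both families and every choice of
$a_0$.

\begin{theorem}\label{main}
For all $a\neq b$ in $\mathcal S$ and all $j\geq1$,
\[
  \partial_{ja}(E_{11}W)=(\L^j)_+(E_{11}W),\qquad
  \partial_{ja}(E_{11}\bar W)=(\L^j)_+(E_{11}\bar W).
\]
\end{theorem}

\begin{proof}
Let $P:=\L^j=\sum_{i\leq j}p_iT^i$. By \eqref{rules} and \eqref{eigen},
\begin{equation}\label{form}
  \partial_{ja}(\Psi_c)=w_c\,e_c+\delta_{ac}\,P(\Psi_a),
\end{equation}
where the $w_c:=\partial_{ja}(u_c)$ are regular, and $w_1(\infty)=0$ because $u_1(\infty)=1$.
Therefore $D:=\partial_{ja}-\sum_{i>0}p_iT^i$ satisfies $D(\Psi_c)=v_ce_c$ with
\[
  v_a=w_a+\sum_{i\leq0}p_i\,z^{i}\,T^i(u_a),\qquad
  v_c=w_c-\sum_{i>0}p_i\,z^{-i\delta_{bc}}\,T^i(u_c)\quad(c\neq a).
\]
All these series are regular. Each $T^i(u_1)$ has constant term $1$, so $v_1(\infty)$ equals $p_0$
if $a=1$, equals $0$ if $b=1$, and equals $-\sum_{i>0}p_i$ otherwise. In other words,
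$v_1(\infty)=\gamma(P)$. Proposition~\ref{liouville} now gives
$\partial_{ja}(\Psi_c)=P_+(\Psi_c)$ for every $c$, which by \eqref{rows} is the assertion.
\end{proof}

\subsection{Orlov--Schulman operators}

The treatment of additional symmetries and string equations in \cite{mm} uses the comparison
between scalar and matrix projections, \cite[Proposition 6]{mm}. We did not need it above, but it
follows from the same computation. So that all products are defined, assume in this subsection
that finitely many times are nonzero and that $F(x,y)=\sum F_{ij}x^iy^j$ is a finite sum with
constant coefficients, $i\geq0$, $j\in\mathbb Z$.

Let $L:=W\Lambda W^{-1}$, $M:=WnW^{-1}$ and $C_{kk}:=WE_{kk}W^{-1}$, and define $\bar L$,
$\bar M$, $\bar C_{kk}$ in the same way from $\bar W$. For these matrix operators the subscripts
$\pm$ denote the components in $\g_\pm$. The scalar Orlov--Schulman operator is
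\[
  \M:=n-\nu_a+\sg(a)\,\K\Big(s_a+\sum_{j\geq1}jt_{ja}T^j\Big)\K^{-1},
\]
where $\sg(k)=1$, $\sg(\bar k)=-1$, and $\nu_a$ is $1$ for $a\in\{2,\dots,N\}$ and $0$ otherwise.

\begin{pro}
Let $X:=(F(M,L)C_{kk})_+$ if $a=k$, and $X:=(F(\bar M,\bar L^{-1})\bar C_{kk})_-$ if $a=\bar k$.
Then, for every $b\neq a$,
\[
  F(\M,\L)_+(E_{11}W)=E_{11}XW,\qquad F(\M,\L)_+(E_{11}\bar W)=E_{11}X\bar W .
\]
\end{pro}

\begin{proof}
Put $P:=F(\M,\L)$, and let $A$ be $W_{1k}$ if $a=k$ and $\bar W_{1k}$ if $a=\bar k$. Since
$(s_a+\sum_jjt_{ja}T^j)(e_a)=z\partial_ze_a$, we have
$\M(\Psi_a)=(n-\nu_a+\sg(a)z\partial_z)\Psi_a$. By \eqref{rows} and $\Lambda^in=(n+i)\Lambda^i$,
this identity and \eqref{eigen} say that $\M(A)=An$ and $\L(A)=A\Lambda^{\sg(a)}$. The actions of
$\M$ and $\L$ commute with right multiplication by $n$ and $\Lambda$, so
$P(A)=A\,F(n,\Lambda^{\sg(a)})$. On the other hand, the definition of $X$ gives
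\begin{align*}
  XW&\in WF(n,\Lambda)E_{kk}+\g_-W_0, & X\bar W&\in\g_+\bar W_0, && a=k,\\
  XW&\in\g_-W_0, & X\bar W&\in\bar WF(n,\Lambda^{-1})E_{kk}+\g_+\bar W_0, && a=\bar k .
\end{align*}
Hence the series that \eqref{rows} attaches to the first rows of $XW$ and $X\bar W$ have the form
of the right-hand side of \eqref{form}, with the $w_c$ regular and $w_1(\infty)=0$. Moreover,
$(XW)W^{-1}=(X\bar W)\bar W^{-1}$, so \eqref{key}, and with it Proposition~\ref{liouville}, remain
valid when left multiplication by $X$ is a term of $D$. The proof of Theorem~\ref{main} now
applies with $X$ in place of $\partial_{ja}$.
\end{proof}

\section*{Appendix A: Invertibility of the scalar dressing operators}

\begin{pro}
If \eqref{fac} is solved for all $\bs$ with $\sum_as_a=0$, then no $u_{a,0}$ vanishes at any
point.
\end{pro}

\begin{proof}
We have $u_{1,0}=1$. For $a\neq1$ let $T:=T_{(a,1)}$, and let $f$ be the function equal to $1$
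where $T(u_{a,0})=0$ and to $0$ elsewhere. For $D:=fT$ all the series
$v_c=f\,z^{\delta_{ac}-\delta_{1c}}T(u_c)$ are regular, and $v_1=fz^{-1}+O(z^{-2})$.
Proposition~\ref{liouville}, which does not involve $\K$, gives $v_1=0$. Thus $f=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{mm} M. Ma\~nas and L. Mart\'{\i}nez Alonso, \emph{The multicomponent 2D Toda hierarchy:
dispersionless limit}, arXiv:0810.2427.

\bibitem{ut} K. Ueno and K. Takasaki, \emph{Toda lattice hierarchy}, Adv. Stud. Pure Math.
\textbf{4} (1984) 1--95.

\bibitem{k94} I. M. Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy,
matrix models and topological field theories}, Comm. Pure Appl. Math. \textbf{47} (1994)
437--475.

\bibitem{tt} K. Takasaki and T. Takebe, \emph{Universal Whitham hierarchy, dispersionless Hirota
equations and multicomponent KP hierarchy}, Physica D \textbf{235} (2007) 109--125,
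arXiv:nlin/0608068.

\bibitem{sb} B. M. Szablikowski and M. B{\l}aszak, \emph{Dispersionful analogue of the Whitham
hierarchy}, arXiv:0707.1082.

\bibitem{cwcc} T. Cui, J. Wang, W. Cao and J. Cheng, \emph{Lax formulation of 3-component KP
hierarchy by Shiota construction}, arXiv:2407.21334.

\bibitem{mma} M. Ma\~nas, L. Mart\'{\i}nez Alonso and C. \'Alvarez Fern\'andez, \emph{The
multicomponent 2D Toda hierarchy: discrete flows and string equations}, arXiv:0809.2720.

\bibitem{k77} I. M. Krichever, \emph{Methods of algebraic geometry in the theory of non-linear
equations}, Russian Math. Surveys \textbf{32}:6 (1977) 185--213.

\end{thebibliography}

\end{document}
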